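\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
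\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\numberwithin{equation}{section}

\title[Decreasing Bass numbers]{Decreasing Bass numbers for nilpotent extensions of regular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bass numbers of a local ring measure the size of its minimal injective resolution. Christensen, Striuli and Veliche asked whether they form a non-decreasing sequence whenever the ring is not Gorenstein. We show that the answer is no: the sequence can decrease for any prescribed number of steps. More precisely, we determine the possible values of the first $n+1$ Bass numbers from the depth on, up to an additive error that is linear in $n$. The main ingredient is a realization theorem. If $T$ is a regular local ring of dimension at least $3n+5$, then the first $n+1$ Betti numbers of any bounded complex of finite length $T$-modules in non-negative degrees are the Bass numbers, in the same degrees, of a module-finite local $T$-algebra.
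\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative Noetherian local ring with residue field $k$. The \emph{Bass number} $\mu^i(R)=\dim_k\Ext^i_R(k,R)$ counts the copies of the injective hull of $k$ in degree $i$ of the minimal injective resolution of $R$. These invariants were introduced by Bass \cite{Ba}. They vanish for $i<\depth R$. A Gorenstein ring has exactly one non-zero Bass number, while for every other ring $\mu^i(R)$ is positive for all $i\ge\depth R$ \cite{FFGR,Ro}. This paper is about the way consecutive Bass numbers compare.

Following a question of Huneke, Jorgensen and Leuschke \cite{JL} studied the growth of these numbers for Cohen--Macaulay rings. Christensen, Striuli and Veliche \cite{CSV} proved that the Bass numbers of a non-Gorenstein ring are non-decreasing and grow exponentially if the ring is Golod, is a non-trivial fiber product, is Teter, or has radical cube zero. They asked whether this is a general phenomenon.

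\begin{question}[{\cite[Question 1.3]{CSV}}]\label{Q1}
Let $R$ be a local ring of depth $t$ that is not Gorenstein. Does the sequence $\{\mu^i(R)\}_{i\ge t}$ grow exponentially? Is it non-decreasing? Is it eventually increasing, and if so, from which step?
\end{question}

Avramov \cite[Theorem 4.1]{Av} answered all parts affirmatively for rings of embedding codepth at most three. Kimura \cite[Theorem 7.1]{Ki} proved that $\mu^{t+1}(R)>\mu^t(R)$ when $R$ is in addition Cohen--Macaulay and generically Gorenstein. Very recently, Lyle \cite[Theorem A]{Ly} established exponential growth in general. He also obtained an integer $q$, depending on $R$, such that $\mu^{i+q}(R)>2\mu^i(R)$ for all $i\ge t$. These results leave open whether the sequence is non-decreasing. Betti numbers of modules can oscillate periodically \cite[Theorem F]{TP}, but by Lyle's theorem this cannot happen for the Bass numbers of a ring.

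We show that the sequence in Question \ref{Q1} need not be non-decreasing. Over every field and for every $a\ge1$, there is a local ring of depth zero whose Bass numbers begin
\[
a,\quad a+10,\quad 20;
\]
see Example \ref{ex:first}. Moreover, any finite list of integers occurs as the list of successive differences of Bass numbers after the first step (Corollary \ref{cor:differences}). In particular, there is no universal step from which the Bass numbers increase. This leads to a more ambitious question.

\begin{question}\label{Q2}
Which sequences $(b_0,\ldots,b_n)$ occur as $(\mu^t(R),\ldots,\mu^{t+n}(R))$ for a local ring $R$ of depth $t$?
\end{question}

A count of lengths shows that the alternating sums $b_i-b_{i-1}+\cdots\pm b_0$ must be at least $-1$. In Theorem \ref{thm:numerical} we prove that every sequence whose alternating sums are at least $3n+4$ does occur. This answers Question \ref{Q2} up to an additive error that is linear in $n$.

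Both results follow from Theorem \ref{thm:main}, which realizes Betti numbers over a regular local ring $T$ as Bass numbers of an extension of $T$ by an ideal of cube zero. The proof draws on two classical ideas. The first is that a ring can be made self-dual by adjoining a dual module, as in the trivial extension by a canonical module \cite{Re}. The second, due to Bruns \cite{Br}, is that the beginning of a finite free resolution can be made small while its end is kept fixed.

Our rings are not Cohen--Macaulay. We do not decide whether the Bass numbers of Cohen--Macaulay rings are non-decreasing, nor whether those of each fixed non-Gorenstein ring are eventually increasing.

Section \ref{s:background} collects the facts we need about dualizing complexes and about complexes that are exact on the punctured spectrum. Section \ref{s:realization} contains the construction and the realization theorem. Section \ref{s:numerical} applies it to Questions \ref{Q1} and \ref{Q2}.

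\section{Background}\label{s:background}

All rings are commutative and Noetherian. We write $(T,\fm,k)$ for a regular local ring of dimension $d\ge1$. Unadorned $\otimes$ and $\Hom$ are taken over $T$.

\subsection{Free complexes and duality}
Complexes are indexed homologically, and $\Sigma$ denotes the shift, so that $(\Sigma A)_i=A_{i-1}$. We write $A_{\le j}$ for the subcomplex formed by the terms of degree at most $j$, and we set $A_{\ge j}=A/A_{\le j-1}$.

A \emph{free complex} is a bounded complex of finitely generated free $T$-modules. Since $T$ is regular, the minimal free resolution of a bounded complex $W$ of finitely generated modules is a free complex. The ranks of its terms are the \emph{Betti numbers} $\beta_i(W)=\dim_k\Tor_i^T(k,W)$.

For a free complex $A$ we set
\[
A^\dagger=\Hom(A,\Sigma^dT),\qquad\text{so that}\qquad (A^\dagger)_i=\Hom(A_{d-i},T),
\]
and we identify $A^{\dagger\dagger}$ with $A$. If $A$, $B$, $C$ are free complexes, then a chain map $A\otimes B\otimes C\to\Sigma^dT$ may be viewed, with the usual signs, as any one of
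\[
A\otimes B\to C^\dagger,\qquad A\otimes C\to B^\dagger,\qquad C\to(A\otimes B)^\dagger.
\]
We call these chain maps \emph{adjoint} to each other.

\begin{definition}
A chain map $\varphi$ is an \emph{$n$-equivalence} if $H_i(\varphi)$ is bijective for $i\le n$ and surjective for $i=n+1$. Equivalently, $H_i(\cone\varphi)=0$ for all $i\le n+1$.
\end{definition}

\begin{remark}\label{rem:equivalences}
We will use the following properties.
\begin{enumerate}[(a)]
\item Composites and direct sums of $n$-equivalences are $n$-equivalences.
\item A surjective chain map whose kernel has no homology in degrees $\le n$ is an $n$-equivalence. So is an injective chain map whose cokernel vanishes in degrees $\le n+1$.
\item If the outer maps in a morphism of short exact sequences of complexes are $n$-equivalences, then so is the middle one.
\item An $n$-equivalence of bounded complexes over a local ring $R$ with residue field $k$ induces isomorphisms on $\Tor_i^R(k,-)$ for $i\le n$.
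\end{enumerate}
The first three follow from the definition and long exact sequences in homology. For (d), note that the cone has a free resolution that vanishes in degrees $\le n+1$.
\end{remark}

\subsection{Bass numbers and dualizing complexes}
Let $R$ be a local ring with residue field $k$. A dualizing complex $D$ of $R$ is \emph{normalized} if $\mathbf{R}\!\Hom_R(k,D)\simeq k$. In this case
\begin{equation}\label{eq:bass}
\mu^i(R)=\dim_k\Tor_i^R(k,D)\qquad\text{for all } i;
\end{equation}
see \cite[Theorem 18.2.32]{CFH}. Every complete local ring has such a complex. If $R$ is a module-finite local $T$-algebra and $\Sigma^dT\to J$ is a bounded injective resolution, then one may take $D=\Hom(R,J)$.

\subsection{Exactness on the punctured spectrum}
We will build resolutions starting from their last term. Equivalently, we build their duals starting from degree zero.

\begin{definition}
A free complex $A$ is \emph{admissible} if it is concentrated in degrees $0,\ldots,d$ and $H_i(A^\dagger)$ has finite length for all $i<d$.
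\end{definition}

Extensions of admissible complexes are admissible.

\begin{lemma}\label{lem:admissible}
An admissible complex $A$ is a free resolution of $H_0(A)$, and $H_0(A)_\fp$ is a free $T_\fp$-module for every prime $\fp\ne\fm$.
\end{lemma}

\begin{proof}
For $\fp\neq\fm$, the complex $(A^\dagger)_\fp$ is exact below its top degree $d$. It is therefore homotopy equivalent to a free module in degree $d$, and so $A_\fp$ is homotopy equivalent to a free module in degree $0$. Thus $H_i(A)$ has finite length for $i>0$. The acyclicity lemma \cite[Lemme 1.8]{PS} states that a free complex in degrees $0,\ldots,\depth T$ with this property has no homology in positive degrees.
\end{proof}

The next lemma is Forster's bound on numbers of generators \cite{Fo}, applied on the punctured spectrum. We include the argument because we need the generators to lie in a given submodule.

\begin{lemma}\label{lem:generators}
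Let $Z$ be a finitely generated $T$-module such that $Z_\fp$ is free of rank $\rho$ for all $\fp\ne\fm$. Let $\fa$ be an $\fm$-primary ideal and let $r\ge d-1$. Then there are $\rho+r$ elements of $\fa Z$ that generate a submodule of finite colength in $Z$.
\end{lemma}

\begin{proof}
We choose $z_1,z_2,\ldots\in\fa Z$ so that the modules $Z^j=Z/(z_1,\ldots,z_j)$ satisfy
\begin{equation}\label{eq:forster}
g_j(\fp):=\dim_{k(\fp)}Z^j\otimes k(\fp)\le\max\{0,\rho+\hgt\fp-j\}\qquad\text{for all }\fp\ne\fm.
\end{equation}
For $j=\rho+r$ this proves the lemma. For $j=0$ it holds by hypothesis.

Assume \eqref{eq:forster} for some $j$. Call a prime $\fp\ne\fm$ critical if $g_j(\fp)=\rho+\hgt\fp-j>0$. By \eqref{eq:forster}, a critical prime with $g_j(\fp)=c$ is minimal in the closed set where $g_j\ge c$. Since $1\le c\le\rho$, there are finitely many critical primes. List them as $\fp_1,\ldots,\fp_l$ in order of non-increasing height.

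It suffices to find $z_{j+1}\in\fa Z$ with non-zero image in every $Z^j\otimes k(\fp_i)$. Suppose that $z\in\fa Z$ has non-zero image at $\fp_1,\ldots,\fp_{i-1}$ and zero image at $\fp_i$. As $(\fa Z)_{\fp_i}=Z_{\fp_i}$, some $z'\in\fa Z$ has non-zero image at $\fp_i$. Pick $a\in\fp_1\cdots\fp_{i-1}$ outside $\fp_i$. Then $z+az'$ has non-zero image at $\fp_1,\ldots,\fp_i$, and induction on $i$ produces $z_{j+1}$.
\end{proof}

\begin{remark}\label{rem:step}
Let $A$ be a free complex in degrees $0,\ldots,j$ such that $H_i(A)$ has finite length for $i<j$. Put $Z=\ker(A_j\to A_{j-1})$ and $\rho=\rank Z$. The complex
\[
0\to Z\to A_j\to\cdots\to A_0\to0
\]
is split exact at every $\fp\ne\fm$, so Lemma \ref{lem:generators} applies to $Z$. Hence, for any $\fm$-primary ideal $\fa$ and any $r\ge d-1$, we can add a term $A_{j+1}$ of rank $\rho+r$ such that $\partial A_{j+1}\subseteq\fa Z$ and the new homology in degree $j$ has finite length. The kernel of the new differential has rank $r$.
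\end{remark}

\begin{proposition}\label{prop:completion}
Let $0\le e<d$, and let $A$ be a free complex in degrees $0,\ldots,e$ such that $H_i(A)$ has finite length for $i<e$. Let $\varphi\colon A\to E$ be a chain map to a free complex such that $H_i(E)$ has finite length for $i<d$. Let $\fq$ be an $\fm$-primary ideal.

Then there are a free complex $A'$ in degrees $0,\ldots,d$ with $A'_{\le e}=A$ and a chain map $\varphi'\colon A'\to E$ extending $\varphi$, such that:
\begin{enumerate}[\rm(a)]
\item $(A')^\dagger$ is admissible;
\item $\rank A'_i=2d$ for $e+2\le i\le d$;
\item $\partial A'_i\subseteq\fq A'_{i-1}$ and $\varphi'(A'_i)\subseteq\fq E_i$ for $e+1\le i\le d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\fb$ be an $\fm$-primary ideal that annihilates $H_i(E)$ for all $i<d$. Suppose that $A'$ and $\varphi'$ have been constructed up to degree $j$, where $e\le j<d$, and let $Z$ be the module of cycles in $A'_j$. Add a term $A'_{j+1}$ by Remark \ref{rem:step}, with $\fa=\fq\fb$ and $r=d$. Since $\varphi'(Z)$ consists of cycles,
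\[
\varphi'(\partial A'_{j+1})\subseteq\fq\fb\,\varphi'(Z)\subseteq\partial(\fq E_{j+1}).
\]
As $A'_{j+1}$ is free, $\varphi'$ extends to it with values in $\fq E_{j+1}$. This gives (a) and (c). After the first step the module of cycles always has rank $d$, which gives (b).
\end{proof}

We close with a standard reduction.

\begin{lemma}\label{lem:model}
Let $A$ be a bounded complex of finitely generated $T$-modules in non-negative degrees, with homology of finite length. Then there is a quasi-isomorphism from $A$ onto a complex of finite length modules.
\end{lemma}

\begin{proof}
Suppose that $A_j$ has finite length for all $j>i$. Then the boundaries in $A_i$ have finite length, and hence so do the cycles. By the Artin--Rees lemma, $\fm^cA_i$ contains no non-zero cycle for large $c$. The subcomplex $\fm^cA_i\to\partial(\fm^cA_i)$ is therefore exact, and the quotient by it has finite length in degrees $\ge i$. Descending induction on $i$ finishes the proof.
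\end{proof}

\section{Betti numbers as Bass numbers}\label{s:realization}

\begin{notation}
In this section we fix an integer $n\ge0$ and assume that
\[
d\ge3n+5.
\]
We also fix a bounded complex $W$ of finite length $T$-modules with $W_i=0$ for $i<0$. Choose a system of parameters $x_1,\ldots,x_d$ such that the ideal $\fq=(x_1,\ldots,x_d)$ annihilates $W$. For a $T$-module or complex $A$ we write $\overline A=A/\fq A$. Thus $A\otimes W=\overline A\otimes W$.

Let $\widetilde F\to W$ be the minimal free resolution, put $F=\widetilde F_{\le n+1}$, and let $\sigma\colon F\to W$ be the induced map.
\end{notation}

Our aim is a $T$-algebra $R$ with an $R$-linear $n$-equivalence from $R\otimes F$ to its dualizing complex. In terms of a $T$-free resolution $S$ of $R$, the dual of the end of $S$ must agree with the beginning of $S\otimes F$, and the identification must be induced by multiplication. To avoid a circular definition, we first fix a complex $B$ that will describe the beginning of $S$ modulo $\fq$. The remaining choices are made afterwards.

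\subsection{The beginning of the resolution}
Let $K$ be the Koszul complex on $x_1,\ldots,x_d$. For $0\le j\le n$ set
\[
L^j=\Sigma^{j+1-d}(K_{\ge d-j-1}),\qquad\text{and put}\qquad L=\bigoplus_{j=0}^n(L^j)^{\oplus2d}.
\]
The complex $L^j$ lies in degrees $0,\ldots,j+1$, and its top term is $T$. By self-duality of the Koszul complex, $(L^j)^\dagger$ is a shift of $K_{\le j+1}$ ending in degree $d$. Hence $L$ is admissible. Note also that $\partial L\subseteq\fq L$.

Let $L^{\mathrm{top}}\subseteq L$ be the sum of the top terms of all the summands. It is a graded free module of rank $2d$ in each of the degrees $1,\ldots,n+1$. We define complexes of free $\overline T$-modules with zero differential by
\[
B'=\bigoplus_{i=0}^n\Sigma^i\,\overline T^{\,2d},\qquad B''=L/(\fq L+L^{\mathrm{top}}),\qquad B=B'\oplus B''.
\]
The projection $\pi''\colon L\to B''$ is a chain map.

The role of $L$ is to cancel the beginning of a complex that has not yet been chosen.

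\begin{lemma}\label{lem:gluing}
Let $X$ be an admissible complex with $\rank X_i=2d$ and $\partial X_i\subseteq\fq X_{i-1}$ for $0\le i\le n$. There is a map $\varepsilon\colon L\to X_{\le n}$ of degree $-1$ such that
\[
M=X\oplus L,\qquad\partial(x,l)=(\partial x+\varepsilon l,\ \partial l),
\]
is an admissible complex, and such that the composite
\[
M\otimes W\to L\otimes W\to B''\otimes W
\]
is an $n$-equivalence.
\end{lemma}

\begin{proof}
For each $j\le n$, match the $2d$ copies of $L^j$ with the elements of a basis of $X_j$. Consider the copy matched with the basis element $u$. We define $\varepsilon_i\colon L^j_i\to X_{i-1}$ by descending induction on $i$, starting with $\varepsilon_{j+1}(1)=u$, so that
\begin{equation}\label{eq:epsilon}
\varepsilon_{i-1}\partial=-\partial\varepsilon_i.
\end{equation}
To solve \eqref{eq:epsilon} for $\varepsilon_{i-1}$, regard $\partial\varepsilon_i$ as a cochain of degree $d-j-1+i$ in $\Hom(K,X_{i-2})$. The only cohomology of this complex is $\overline X_{i-2}$, in degree $d$. If $i=j+1$, then the cochain has degree $d$, and it is a coboundary because $\partial u\in\fq X_{j-1}$. If $i\le j$, then the cochain has degree less than $d$, and it is a cocycle because $\partial\varepsilon_i\partial=-\partial\partial\varepsilon_{i+1}=0$. So it is again a coboundary.

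By \eqref{eq:epsilon}, $M$ is a complex. It is an extension of $L$ by $X$, hence admissible. By construction, $\varepsilon$ maps $L^{\mathrm{top}}$ isomorphically onto the graded module $X_{\le n}$.

The kernel of the surjection $\overline M\to B''$ is $\overline X\oplus\overline{L^{\mathrm{top}}}$. It contains the subcomplex $\overline X_{\le n}\oplus\overline{L^{\mathrm{top}}}$, whose differential is $(x,l)\mapsto(\varepsilon l,0)$. This subcomplex is contractible, and the quotient of the kernel by it is $\overline X_{\ge n+1}$. All these complexes consist of free $\overline T$-modules, so the corresponding short exact sequences stay exact after tensoring with $W$. Thus the kernel of $M\otimes W\to B''\otimes W$ is quasi-isomorphic to $X_{\ge n+1}\otimes W$, which vanishes in degrees $\le n$. Now apply Remark \ref{rem:equivalences}(b).
\end{proof}

\subsection{The end of the resolution}
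Let $\kappa\colon Q\to B\otimes W$ be the minimal free resolution over $T$. The free complex $Q$ lies in non-negative degrees and has homology of finite length. Set
\[
e=d-n-2,\qquad\text{so that}\qquad e\ge2n+3.
\]

\begin{lemma}\label{lem:P}
There are an admissible complex $P$ and a chain map $\pi'\colon P\to B'$ such that:
\begin{enumerate}[\rm(a)]
\item $(P^\dagger)_{\le e}=Q_{\le e}$;
\item $\pi'\otimes W\colon P\otimes W\to B'\otimes W$ is an $n$-equivalence;
\item up to homotopy, $\pi'$ factors through a free complex concentrated in degrees $0,\ldots,n+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:completion} to the inclusion $Q_{\le e}\to Q$. We obtain a complex $G$ with $G_{\le e}=Q_{\le e}$ and a chain map $G\to Q_{\le d}$. Put $P=G^\dagger$. This complex is admissible and satisfies (a).

For $0\le i\le n$ we have $d-i\ge e+2$, so $P_i$ has rank $2d$. Moreover, $\partial P_i\subseteq\fq P_{i-1}$ for $i\le n+1$. After a choice of bases, reduction modulo $\fq$ in degrees $\le n$ therefore defines a surjective chain map $\pi'\colon P\to B'$. The kernel of $\pi'\otimes W$ vanishes in degrees $\le n$, which gives (b).

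Put $P'=(Q_{\le d})^\dagger$ and let $g\colon P'\to P$ be the dual of $G\to Q_{\le d}$. The map $g$ is bijective in degrees $\ge d-e=n+2$. In lower degrees it has values in $\fq P$, by Proposition \ref{prop:completion}(c). Hence $\pi'g=0$, and so $\pi'$ factors through $P\to\cone(g)$.

The cone of the restriction $P'_{\le n+1}\to P_{\le n+1}$ is a subcomplex of $\cone(g)$ in degrees $0,\ldots,n+2$. The quotient by this subcomplex is the cone of an isomorphism. The inclusion is thus a quasi-isomorphism of free complexes, hence a homotopy equivalence. This proves (c).
\end{proof}

We set
\[
V=P\oplus L\qquad\text{and}\qquad\pi=\pi'\oplus\pi''\colon V\to B.
\]
The complex $L^\dagger$ lies in degrees $\ge d-n-1=e+1$. Therefore
\begin{equation}\label{eq:Vdual}
(V^\dagger)_{\le e}=Q_{\le e}.
\end{equation}

\begin{proposition}\label{prop:pairing}
There is a chain map $\psi\colon V\otimes F\to V^\dagger$ with image in $Q_{\le2n+3}$ such that $\kappa\psi$ is homotopic to $\pi\otimes\sigma\colon V\otimes F\to B\otimes W$.
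\end{proposition}

\begin{proof}
The complex $L$ lies in degrees $0,\ldots,n+1$. By Lemma \ref{lem:P}(c), the map $\pi$ is therefore homotopic to a composite
\[
V\xrightarrow{\ h\ }Y\xrightarrow{\ \pi_Y\ }B,
\]
where $Y$ is a free complex in degrees $0,\ldots,n+2$. The map $\pi_Y\otimes\sigma$ lifts up to homotopy through the quasi-isomorphism $\kappa$ to a chain map $Y\otimes F\to Q$. Its image lies in $Q_{\le2n+3}$, because $Y\otimes F$ vanishes in higher degrees. By \eqref{eq:Vdual}, $Q_{\le2n+3}$ is a subcomplex of $V^\dagger$. Composing the lift with $h\otimes F$ gives $\psi$.
\end{proof}

\subsection{The ring}
Neither $V$ nor $\psi$ depends on the complex $X$ of Lemma \ref{lem:gluing}. We can therefore choose $X$ so that $\psi$ comes from a multiplication with values in $X$.

\begin{theorem}\label{thm:main}
Let $n\ge0$, and let $(T,\fm,k)$ be a regular local ring of dimension $d\ge3n+5$. Let $W$ be a bounded complex of finite length $T$-modules with $W_i=0$ for $i<0$. Then there is a module-finite commutative local $T$-algebra $R=T\oplus\fn$, where $\fn$ is an ideal with $\fn^3=0$, such that
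\[
\mu^i(R)=\beta_i(W)\qquad\text{for }0\le i\le n.
\]
The ring $R$ has dimension $d$ and is Cohen--Macaulay on its punctured spectrum.
\end{theorem}

\begin{proof}
\emph{Step 1: the underlying module.} Let
\[
\theta\colon V\otimes V\to F^\dagger\qquad\text{and}\qquad\varphi\colon F\to(V\otimes V)^\dagger
\]
be the adjoints of the map $\psi$ from Proposition \ref{prop:pairing}. The homology of $F$ has finite length in degrees $\le n$. At every prime $\fp\ne\fm$ the complex $V$ is homotopy equivalent to a free module in degree $0$, so the homology of $(V\otimes V)^\dagger$ has finite length in degrees $<d$. Hence Proposition \ref{prop:completion}, with $n+1$ in place of $e$, extends $\varphi$ to a chain map
\[
\varphi'\colon F'\to(V\otimes V)^\dagger,\qquad F'_{\le n+1}=F.
\]

Put $X=(F')^\dagger$. Let $\lambda\colon X\to F^\dagger$ be the dual of the inclusion $F\subseteq F'$, and let $\nu\colon V\otimes V\to X$ be the adjoint of $\varphi'$. Then
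\begin{equation}\label{eq:lift}
\lambda\nu=\theta.
\end{equation}
Since $d-n\ge n+3$, Proposition \ref{prop:completion} shows that $X$ satisfies the hypotheses of Lemma \ref{lem:gluing}. Let $M$ be the complex given by that lemma, and put $N=P\oplus M$. There is an exact sequence of admissible complexes
\begin{equation}\label{eq:N}
0\to X\xrightarrow{\ \iota\ }N\xrightarrow{\ p\ }V\to0.
\end{equation}
By Lemmas \ref{lem:gluing} and \ref{lem:P}(b), the map
\begin{equation}\label{eq:NB}
\pi p\otimes W\colon N\otimes W\to B\otimes W
\end{equation}
is an $n$-equivalence. We set
\[
S=T\oplus N,\qquad\fn=H_0(N),\qquad R=H_0(S)=T\oplus\fn.
\]
By Lemma \ref{lem:admissible}, $S$ is a free resolution of $R$.

\smallskip
\emph{Step 2: the multiplication.} Let $\tau$ be the chain automorphism of $V\otimes V$ given by $\tau(v\otimes w)=(-1)^{|v||w|}w\otimes v$. Define a chain map $m\colon S\otimes S\to S$ by letting $1\in T$ act as the identity on both sides and by using the composite
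\[
N\otimes N\xrightarrow{\ p\otimes p\ }V\otimes V\xrightarrow{\ \nu+\nu\tau\ }X\xrightarrow{\ \iota\ }N
\]
on the remaining summand. Then $H_0(m)$ is a commutative $T$-bilinear product on $R$ with unit $1$. Since $p\iota=0$, every product of three elements of $\fn$ vanishes, however it is bracketed. So the product is associative and $\fn^3=0$.

It follows that $R$ is a local ring of dimension $d$, with maximal ideal $\fm\oplus\fn$ and residue field $k$. By Lemma \ref{lem:admissible}, $R_\fp$ is free over $T_\fp$ for every prime $\fp\ne\fm$. Hence $R$ is Cohen--Macaulay on its punctured spectrum.

\smallskip
\emph{Step 3: duality over $T$.} The complex $F^\dagger$ lies in degrees $\ge d-n-1>n$. Thus $\lambda$ vanishes on $X_{\le n}$, which contains the image of $\varepsilon$. Consequently, extending $\lambda$ by zero on $T$, $P$ and $L$ gives a chain map $S\to F^\dagger$, which we again call $\lambda$. Let
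\[
\gamma\colon S\otimes F\to S^\dagger
\]
be the adjoint of $\lambda m\colon S\otimes S\to F^\dagger$. We claim that $\gamma$ is an $n$-equivalence.

We have $S^\dagger=\Sigma^dT\oplus N^\dagger$ and $d>n+1$. So it suffices to consider the component $\gamma'\colon S\otimes F\to N^\dagger$. Because $m$ vanishes on $N\otimes\iota(X)$, this component fits into a commutative diagram with exact rows
\begin{equation}\label{eq:diagram}
\begin{CD}
0 @>>> N\otimes F @>>> S\otimes F @>>> F @>>> 0\\
@. @VV{\gamma_1}V @VV{\gamma'}V @VV{\gamma_2}V\\
0 @>>> V^\dagger @>>> N^\dagger @>>> X^\dagger @>>> 0,
\end{CD}
\end{equation}
where the bottom row is the dual of \eqref{eq:N}. The map $\gamma_2$ is the dual of $\lambda\colon X\to F^\dagger$, that is, the inclusion $F\subseteq F'$. It is an $n$-equivalence by Remark \ref{rem:equivalences}(b).

By \eqref{eq:lift}, we have
\[
\gamma_1=(\psi+\psi^\tau)\circ(p\otimes F),
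\]
where $\psi^\tau\colon V\otimes F\to V^\dagger$ is the adjoint of $\theta\tau$. On homogeneous elements,
\[
\psi^\tau(v\otimes f)(w)=\pm\,\psi(w\otimes f)(v).
\]
The image of $\psi$ lies in degrees $\le2n+3$, so the right-hand side is zero unless $|v|\ge d-2n-3\ge n+2$. Thus $\psi^\tau$ vanishes in degrees $\le n+1$. It follows that $\gamma_1$ and $\psi\circ(p\otimes F)$ induce the same maps on $H_i$ for $i\le n+1$.

The map $\psi\circ(p\otimes F)$ has values in $Q_{\le e}$. By \eqref{eq:Vdual} and the inequality $e\ge n+2$, both
\[
Q_{\le e}\to V^\dagger\qquad\text{and}\qquad\kappa\colon Q_{\le e}\to B\otimes W
\]
are bijective on $H_i$ for $i\le n+1$. So $\gamma_1$ is an $n$-equivalence provided that $\kappa\psi\circ(p\otimes F)$ is one. By Proposition \ref{prop:pairing}, the latter map is homotopic to the composite
\[
N\otimes F\longrightarrow N\otimes\widetilde F\longrightarrow N\otimes W\longrightarrow B\otimes W.
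\]
The first arrow is an inclusion whose cokernel lies in degrees $\ge n+2$. The second is a quasi-isomorphism, and the third is \eqref{eq:NB}. Hence $\gamma_1$ is an $n$-equivalence. Remark \ref{rem:equivalences}(c), applied to \eqref{eq:diagram}, proves the claim.

\smallskip
\emph{Step 4: duality over $R$.} Let $\Sigma^dT\to J$ be a bounded injective resolution, and let $D=\Hom(R,J)$ be the normalized dualizing complex of $R$. The complex $\Hom(F,J)$ is a bounded complex of injective $T$-modules, and $S\to R$ is a quasi-isomorphism. Hence the composite
\[
S\xrightarrow{\ \lambda\ }F^\dagger\longrightarrow\Hom(F,J)
\]
factors up to homotopy through a chain map $\eta\colon R\to\Hom(F,J)$. Define
\[
\alpha\colon R\otimes F\to D,\qquad\alpha(r\otimes f)(r')=\eta(rr')(f).
\]
This is an $R$-linear chain map. Consider the two composites
\begin{gather*}
S\otimes F\xrightarrow{\ \simeq\ }R\otimes F\xrightarrow{\ \alpha\ }\Hom(R,J)\xrightarrow{\ \simeq\ }\Hom(S,J),\\
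S\otimes F\xrightarrow{\ \gamma\ }S^\dagger\xrightarrow{\ \simeq\ }\Hom(S,J),
\end{gather*}
where the marked arrows are quasi-isomorphisms. Since $m$ lifts the multiplication of $R$, the corresponding maps $S\otimes S\to\Hom(F,J)$ are homotopic. So the two composites are homotopic, and Step 3 shows that $\alpha$ is an $n$-equivalence.

Now \eqref{eq:bass} and Remark \ref{rem:equivalences}(d) give, for $i\le n$,
\[
\mu^i(R)=\dim_k\Tor_i^R(k,D)=\dim_k\Tor_i^R(k,R\otimes F)=\dim_kH_i(k\otimes F).
\]
As $\partial F\subseteq\fm F$, the last number is $\rank F_i=\beta_i(W)$.
\end{proof}

\begin{example}
Take $W=k$. For $d\ge3n+5$ we obtain a local ring of dimension $d$ and depth zero with $\mu^i(R)=\binom di$ for $0\le i\le n$.
\end{example}

\section{Initial Bass numbers of a local ring}\label{s:numerical}

\subsection{A first counterexample}
Theorem \ref{thm:main} allows complexes as well as modules, and the ranks of a complex are easy to prescribe.

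\begin{example}\label{ex:first}
Let $k$ be a field, let $T=k[[y_1,\ldots,y_{11}]]$, and let $a\ge1$. Start with $T^a$ in degree $0$ and apply Remark \ref{rem:step} three times, with $\fa=\fm$ and $r=10$. This gives a complex
\[
A\colon\qquad T^{20}\to T^{20}\to T^{a+10}\to T^a
\]
with $\partial A\subseteq\fm A$ and with homology of finite length in degrees $0,1,2$. Divide $A_3$ by its cycles and apply Lemma \ref{lem:model}. We obtain a $2$-equivalence from $A$ to a complex $W$ of finite length modules. By Remark \ref{rem:equivalences}(d), the Betti numbers of $W$ begin $a$, $a+10$, $20$.

Theorem \ref{thm:main}, with $n=2$ and $d=11$, now yields a complete local $k$-algebra $R$ with
\[
\mu^0(R)=a,\qquad\mu^1(R)=a+10,\qquad\mu^2(R)=20.
\]
This ring has depth $0$ and dimension $11$, so it is not Gorenstein. For $a\ge11$ we have $\mu^2(R)<\mu^1(R)$. Moreover, the ratio $\mu^2(R)/\mu^1(R)$ tends to zero as $a$ grows.
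\end{example}

\subsection{Sequences of arbitrary length}
We now turn to Question \ref{Q2}.

\begin{notation}
For a sequence of integers $b=(b_0,\ldots,b_n)$ and $0\le i\le n$, we set
\[
s_i(b)=b_i-b_{i-1}+\cdots+(-1)^ib_0.
\]
Thus $b_0=s_0(b)$, and $b_i=s_{i-1}(b)+s_i(b)$ for $i\ge1$.
\end{notation}

Part (a) of the next theorem is the usual Euler characteristic restriction. Part (b) says that there is essentially no other.

\begin{theorem}\label{thm:numerical}
Let $b=(b_0,\ldots,b_n)$ be a sequence of integers, and let $t\ge0$.
\begin{enumerate}[\rm(a)]
\item If there is a local ring $R$ of depth $t$ with $\mu^{t+i}(R)=b_i$ for $0\le i\le n$, then $b_0\ge1$ and $s_i(b)\ge-1$ for $1\le i\le n$.
\item If $b_0\ge1$ and $s_i(b)\ge3n+4$ for $1\le i\le n$, then for every field $k$ there is a complete local $k$-algebra $R$ with residue field $k$, depth $t$ and dimension $t+3n+5$, such that $\mu^{t+i}(R)=b_i$ for $0\le i\le n$.
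\end{enumerate}
\end{theorem}

\begin{proof}
(a) We have $b_0\ge1$ by the definition of depth. Completion does not change Bass numbers, so we may assume that $R$ has a normalized dualizing complex. Let $E$ be its minimal free resolution. By \eqref{eq:bass}, the module $E_j$ has rank $\mu^j(R)$.

Let $\fp$ be a minimal prime of $R$, and let $\ell$ denote length over $R_\fp$. The complex $E_\fp$ is a dualizing complex of the Artinian ring $R_\fp$. It therefore has exactly one non-zero homology module, and this module has length $\ell(R_\fp)$. The Euler characteristic of $(E_\fp)_{\le t+i}$ gives
\[
s_i(b)\,\ell(R_\fp)=\ell\bigl((\ker\partial_{t+i})_\fp\bigr)+\sum_{j<t+i}(-1)^{t+i-j}\ell\bigl(H_j(E_\fp)\bigr)\ge-\ell(R_\fp).
\]

(b) Put $d=3n+5$ and $T=k[[y_1,\ldots,y_d]]$. Start with $A_0=T^{b_0}$. For $i=1,\ldots,n$, add a term $A_i$ by Remark \ref{rem:step}, with $\fa=\fm$ and $r=s_i(b)\ge d-1$. Inductively, the cycles in $A_{i-1}$ have rank $s_{i-1}(b)$, so
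\[
\rank A_i=s_{i-1}(b)+s_i(b)=b_i.
\]
Add one more term $A_{n+1}$, with $\fa=\fm$ and $r=d-1$. Then $\partial A\subseteq\fm A$, and $H_i(A)$ has finite length for $i\le n$.

Dividing $A_{n+1}$ by its cycles gives an $n$-equivalence from $A$ onto a complex with homology of finite length. By Lemma \ref{lem:model}, we obtain an $n$-equivalence from $A$ onto a complex $W$ of finite length modules. Remark \ref{rem:equivalences}(d) shows that $\beta_i(W)=b_i$ for $i\le n$.

Theorem \ref{thm:main} gives a local ring $R_0$ of dimension $d$ with $\mu^i(R_0)=b_i$ for $i\le n$. It is complete because it is module-finite over $T$, and it has depth zero because $b_0\ge1$. Put $R=R_0[[z_1,\ldots,z_t]]$. The variables form a regular sequence, so $\mu^{t+i}(R)=\mu^i(R_0)$ for all $i$; see \cite[Lemma 3.1.16]{BH}.
\end{proof}

\begin{corollary}
If $b$ satisfies the necessary conditions in Theorem \ref{thm:numerical}{\rm(a)}, then
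\[
(b_0,\ b_1+3n+5,\ b_2+6n+10,\ \ldots,\ b_n+6n+10)
\]
is the sequence $(\mu^t(R),\ldots,\mu^{t+n}(R))$ of some local ring $R$ of depth $t$.
\end{corollary}

\begin{proof}
For $1\le i\le n$, the $i$-th alternating sum of the new sequence is $s_i(b)+3n+5\ge3n+4$.
\end{proof}

\begin{corollary}\label{cor:differences}
Let $k$ be a field, let $t\ge0$ and $n\ge2$, and let $\delta_2,\ldots,\delta_n$ be arbitrary integers. There is a non-Gorenstein complete local $k$-algebra $R$ of depth $t$ such that
\[
\mu^{t+i}(R)-\mu^{t+i-1}(R)=\delta_i\qquad\text{for }2\le i\le n.
\]
In particular, there is such a ring with
\[
\mu^{t+1}(R)>\mu^{t+2}(R)>\cdots>\mu^{t+n}(R).
\]
\end{corollary}

\begin{proof}
Put $s_0=s_1=3n+4+\sum_{i=2}^n|\delta_i|$, and put $s_i=s_{i-2}+\delta_i$ for $2\le i\le n$. All these integers are at least $3n+4$. The sequence $b$ with $s_i(b)=s_i$ satisfies $b_i-b_{i-1}=s_i-s_{i-2}=\delta_i$ for $i\ge2$. Apply Theorem \ref{thm:numerical}(b). The resulting ring has dimension greater than its depth, so it is not Gorenstein.
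\end{proof}

\begin{example}\label{ex:long}
For $n=5$ the bound in Theorem \ref{thm:numerical}(b) is $19$. Hence there is a local ring of depth $0$ and dimension $20$ whose Bass numbers begin as in Table \ref{tab:bass}.
\begin{table}[ht]
\centering
\begin{tabular}{c|cccccc}
$i$ & 0 & 1 & 2 & 3 & 4 & 5\\
\hline
$s_i$ & 59 & 59 & 39 & 39 & 19 & 19\\
$\mu^i(R)$ & 59 & 118 & 98 & 78 & 58 & 38
\end{tabular}
\medskip
\caption{Alternating sums and Bass numbers in Example \ref{ex:long}}
\label{tab:bass}
\end{table}
\end{example}

The same behavior occurs in rings without nilpotent elements.

\begin{corollary}
Let $t\ge2$, and let $b$ be as in Theorem \ref{thm:numerical}{\rm(b)}. Then there is a local unique factorization domain $R$ of depth $t$ with $\mu^{t+i}(R)=b_i$ for $0\le i\le n$. In particular, the Bass numbers of a non-Gorenstein local unique factorization domain can decrease for any prescribed number of steps.
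\end{corollary}

\begin{proof}
By a theorem of Heitmann \cite{He}, a complete local ring of depth at least two that contains $\mathbb Q$ is the completion of a Noetherian local unique factorization domain. Apply this to the ring given by Theorem \ref{thm:numerical}(b) with $k=\mathbb Q$. Depth, dimension and Bass numbers are unchanged by completion.
\end{proof}

\end{document}
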